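\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\Rc}{\mathscr{R}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Fl}{\mathbf{F}}
\newcommand{\modp}{\ \mathrm{mod}(p)}

\title{Lifting one-dimensional currents modulo $p$ by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Marchese and Stuvard: an integral $1$-current modulo $p$ in a compact subset of $\R^n$ is the class of a classical integral current in the same set, with bounds on the mass and on the boundary mass. The proof rests on one rounding argument and needs no polyhedral approximation. It also lowers the constant in the mass bound from $p-1$ to the optimal value $2-2/p$. We then recover in a few lines the closedness of the multiples of $p$ among flat chains of dimension $0$ and of codimension $1$.
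\end{abstract}

\maketitle

\section{Introduction}

The integral currents of Federer and Fleming \cite{FF60} are oriented surfaces with integer multiplicities. Reducing the multiplicities modulo an integer $p$, as in \cite{Zie62}, \cite{Fle66} and \cite[4.2.26]{Fed69}, makes room for non-orientable surfaces and for junctions of $p$ sheets. It is not obvious that this reduction can be undone. An integral current modulo $p$ has rectifiable representatives, but the boundary of a given one may have infinite mass.

Marchese and Stuvard \cite{MS18} proved that in dimension one there is always an integral representative. It can be found in the same compact set as the given class, and its mass and boundary mass are at most $p-1$ times the corresponding masses modulo $p$. Their proof first establishes a polyhedral approximation theorem modulo $p$, then improves each approximating chain by repeatedly reversing directed paths, and finally passes to the limit.

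The purpose of this note is to give a simpler proof. The idea is to divide by $p$ and round. If $U$ is an integral $1$-current, then $U/p$ can be rounded to an integral current $V$ with an error smaller than $1$, both along the arcs of $U$ and at their endpoints. The current $U-pV$ is then congruent to $U$ and satisfies both estimates at once. The general case follows by compactness, because the definition of congruence already supplies approximating integral currents.

Section \ref{S2} lists the classical facts that we use. Section \ref{S3} recalls currents modulo $p$, the two questions studied in \cite{MS18}, and the earlier work on which we draw. Section \ref{S4} contains the proofs. The proof of the main result, Theorem \ref{t:main}, is entirely contained in Subsection \ref{ss:main}.

\section{Classical results on integral currents}\label{S2}

\subsection{Currents and flat chains.}
Our notation is that of \cite{MS18}, with the ambient space $\R^n$ omitted. Throughout, $K\subset\R^n$ is an arbitrary compact set. We write $\Rc_{m,K}$ for the group of integer rectifiable $m$-currents $T=\llbracket E,\tau,\theta\rrbracket$ supported in $K$, and $\I_{m,K}$ for the subgroup of \emph{integral} currents, those whose boundary is integer rectifiable too. The mass measure of $T$ is $\|T\|$, and its mass is $\M(T)=\|T\|(\R^n)$.

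An element $B$ of $\Rc_{0,K}$ is a finite sum of Dirac masses with integer coefficients. In particular, $\M(B)<1$ forces $B=0$. For any finite combination $B$ of Dirac masses, $B(z)$ denotes the coefficient of $\delta_z$.

The group of \emph{flat chains} in $K$ and the \emph{flat norm} are
\begin{gather*}
\F_{m,K}:=\{R+\partial S : R\in\Rc_{m,K},\ S\in\Rc_{m+1,K}\},\\
\Fl_K(T):=\inf\{\M(R)+\M(S): T=R+\partial S,\ R\in\Rc_{m,K},\ S\in\Rc_{m+1,K}\}.
\end{gather*}
Flat convergence implies weak convergence. Hence $\M(\partial T)$, and $\|T\|(O)$ for each open set $O$, are lower semicontinuous functions of $T$ in the flat norm.

\subsection{Density, compactness and decomposition.}
We quote three standard theorems, none of which involves $p$. In all of them $D\subset\R^n$ is a closed ball.

\begin{theorem}[Density, {\cite[4.1.24, 4.1.28]{Fed69}}]\label{t:dense}
For every $W\in\Rc_{1,D}$ and $\varepsilon>0$ there is $L\in\I_{1,D}$ with $\M(W-L)<\varepsilon$.
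\end{theorem}

\begin{theorem}[Compactness, {\cite[4.2.17]{Fed69}}]\label{t:compact}
A sequence in $\I_{1,D}$ with bounded masses and boundary masses has a subsequence converging in $\Fl_D$ to an element of $\I_{1,D}$.
\end{theorem}

\begin{theorem}[Decomposition, {\cite[4.2.25]{Fed69}}]\label{t:decomp}
Every $U\in\I_{1,D}$ is a finite sum $U=C+\Gamma_1+\dots+\Gamma_N$ of elements of $\I_{1,D}$ such that
\[
\partial C=0,\qquad \partial\Gamma_i=\delta_{b_i}-\delta_{a_i}\ \text{ with } a_i\neq b_i,\qquad \|U\|=\|C\|+\sum_{i=1}^N\|\Gamma_i\|.
\]
\end{theorem}

This is the usual decomposition of an integral $1$-current into Lipschitz curves, with the closed curves collected in $C$. A detailed proof is given in \cite{BDP22}.

\section{Currents modulo $p$}\label{S3}

\subsection{Definitions and basic properties.}
Fix an integer $p\geq2$; for $p=1$ all classes are zero. For $T\in\F_{m,K}$ set
\[
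\Fl^p_K(T):=\inf\{\Fl_K(T-pQ):Q\in\F_{m,K}\}.
\]
We write $T=T'\modp$ in $\F_{m,K}$ if $\Fl^p_K(T-T')=0$, and we denote the class of $T$ by $[T]$. The group $\I^p_{m,K}$ of \emph{integral currents modulo $p$} consists of the classes $[T]$ such that $T\in\Rc_{m,K}$ and $\partial T=B\modp$ in $\F_{m-1,K}$ for some $B\in\Rc_{m-1,K}$.

The \emph{$p$-mass} $\M^p(T)$ is the least $s\in[0,\infty]$ such that, for each $\varepsilon>0$, some compact set $K'$ and some $R\in\Rc_{m,K'}$ satisfy $\Fl^p_{K'}(T-R)<\varepsilon$ and $\M(R)\leq s+\varepsilon$. It depends only on $[T]$. The one result we need from the theory modulo $p$ is Federer's formula \cite[4.2.26, p.~430]{Fed69}:
\begin{equation}\label{e:pmass}
\M^p(T)=\int_E \mathrm{dist}(\theta,p\Z)\,d\Ha^m\qquad\text{for } T=\llbracket E,\tau,\theta\rrbracket\in\Rc_{m,K}.
\end{equation}
A rectifiable current is called \emph{representative modulo $p$} if $|\theta|\leq p/2$, in which case its mass equals its $p$-mass. Any element of $\Rc_{m,K}$ can be made representative by subtracting an element of $p\,\Rc_{m,K}$. Formula \eqref{e:pmass} also shows that a rectifiable current with zero $p$-mass has multiplicities divisible by $p$. Thus, for every compact $K'\supset K$,
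\begin{equation}\label{e:div}
T\in\Rc_{m,K}\ \text{ and }\ \Fl^p_{K'}(T)=0\quad\Longrightarrow\quad T\in p\,\Rc_{m,K}.
\end{equation}

\subsection{Two questions.}
The following problems, which go back to \cite[4.2.26]{Fed69}, are the subject of \cite{MS18}.

\begin{question}\label{q1}
Is $p\,\F_{m,K}$ closed in $\F_{m,K}$? Equivalently, does $\Fl^p_K(T)=0$ imply $T\in p\,\F_{m,K}$?
\end{question}

\begin{question}\label{q2}
Does every class in $\I^p_{m,K}$ contain an element of $\I_{m,K}$?
\end{question}

\subsection{Answers and methods from the literature.}
White \cite[Proposition 2.3]{Whi79} showed that the answer to Question \ref{q2} is positive for $m=n$. Marchese and Stuvard showed that it is positive for $m=1$ \cite[Theorem 4.5]{MS18}, and that it can be negative for $m=2$ and a suitable $K$. If the support is not confined to a given set $K$, both questions have a positive answer in every dimension, by a deep theorem of Young \cite{You18} whose proof uses uniform rectifiability.

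One-dimensional cycles modulo $p$ had been lifted earlier by Ambrosio and Wenger \cite[Theorem 4.1]{AW11}, in compact convex subsets of Banach spaces. They approximate by integral currents, pass to Lipschitz curves, apply a combinatorial argument and take a limit. We follow this outline, whose last step is also that of \cite{MS18}.

On a finite graph, Question \ref{q2} is closely related to Tutte's theorem that a $\Z_p$-valued flow lifts to an integer flow with values in $(-p,p)$, see \cite{Tut49}. The path reversal in \cite{MS18} parallels the usual proof of that theorem. We use instead the integrality of the vertices of a flow polytope, a classical fact of linear programming \cite{HK56} and another known route to Tutte's theorem. Its short proof is included. Our contribution is to apply it to the arcs of an integral current, with constraints that control the boundary and the mass together.

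\section{Main results}\label{S4}

\subsection{From Question \ref{q2} to Question \ref{q1}.}
In \cite[Theorem 4.3]{MS18}, closedness is deduced from a quantitative lifting property. The mere existence of a lift is enough. This observation is needed only for Corollary \ref{c:closed}.

\begin{proposition}\label{p:link}
If Question \ref{q2} has a positive answer in $\I^p_{m,K}$, then Question \ref{q1} has a positive answer in $\F_{m-1,K}$.
\end{proposition}

\begin{proof}
Let $T=R+\partial S$, with $R\in\Rc_{m-1,K}$ and $S\in\Rc_{m,K}$, satisfy $\Fl^p_K(T)=0$. Then $\partial S=-R\modp$, so $[S]\in\I^p_{m,K}$. By the hypothesis and \eqref{e:div}, $S=I+pZ$ with $I\in\I_{m,K}$ and $Z\in\Rc_{m,K}$. The current $T-p\,\partial Z=R+\partial I$ is rectifiable and congruent to zero. By \eqref{e:div} it equals $pW$ with $W\in\Rc_{m-1,K}$, whence $T=p(W+\partial Z)$.
\end{proof}

\subsection{Integral representatives in dimension one.}\label{ss:main}

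\begin{theorem}\label{t:main}
Let $K\subset\R^n$ be compact and let $[T]\in\I^p_{1,K}$. Then there is $I\in\I_{1,K}$ such that $I=T\modp$ in $\F_{1,K}$ and
\begin{equation}\label{e:main}
\M(I)\leq\Big(2-\frac2p\Big)\M^p(T),\qquad \M(\partial I)\leq(p-1)\,\M^p(\partial T).
\end{equation}
\end{theorem}

Since $2-2/p\leq p-1$, this contains \cite[Theorem 4.5]{MS18} together with both of the estimates obtained there. The proof relies on the following lemma.

\begin{lemma}[Rounding]\label{l:round}
Let $D$ be a closed ball and let $U\in\I_{1,D}$. There is $V\in\I_{1,D}$ such that $J:=U-pV$ satisfies
\[
\|J\|\leq(p-1)\|U\|,\qquad \M(J)\leq\Big(2-\frac2p\Big)\M(U),\qquad |\partial J(z)|<p\ \text{ for all } z.
\]
\end{lemma}

\begin{proof}
Write $U=C+\sum_{i=1}^N\Gamma_i$ as in Theorem \ref{t:decomp}, and set $V_t:=\sum_i t_i\Gamma_i$ for $t\in\R^N$. Let $\Pi$ be the convex polytope of all $t\in[0,1]^N$ such that
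\begin{equation}\label{e:poly}
\Big\lfloor\frac{\partial U(z)}{p}\Big\rfloor\leq\partial V_t(z)\leq\Big\lceil\frac{\partial U(z)}{p}\Big\rceil\qquad\text{for all } z.
\end{equation}
It contains the point $(1/p,\dots,1/p)$. Minimizing a linear function over $\Pi$, we therefore find an extreme point $t$ of $\Pi$ with $\sum_i t_i\M(\Gamma_i)\leq\M(U)/p$.

We claim that $t\in\{0,1\}^N$. Otherwise, consider the multigraph with one edge $a_ib_i$ for each $i$ such that $0<t_i<1$. It contains either a cycle or a path joining two vertices of degree one. Traverse this cycle or path, and let $v_i$ be $1$ if the $i$-th edge is crossed from $a_i$ to $b_i$, $-1$ if it is crossed backwards, and $0$ otherwise. Then $\partial V_v$ vanishes, except at the two ends in the case of a path. At such an end $z$, exactly one term of $\partial V_t(z)=\sum_i t_i\,\partial\Gamma_i(z)$ is not an integer, so both inequalities in \eqref{e:poly} are strict. Hence $t\pm\eta v\in\Pi$ for small $\eta>0$, which contradicts extremality.

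Thus $V:=V_t$ is integral, and $|\partial J(z)|<p$ by \eqref{e:poly}. Moreover $J=C+\sum_i(1-pt_i)\Gamma_i$ and $|1-pt_i|=1+(p-2)t_i$, so that
\[
\|J\|\leq\|U\|+(p-2)\sum_i t_i\|\Gamma_i\|.
\]
The first estimate follows from $t_i\leq1$, and the second from the choice of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $B\in\Rc_{0,K}$ be such that $\partial T=B\modp$ in $\F_{0,K}$. We may take $T$ and $B$ to be representative modulo $p$, so that $\M(T)=\M^p(T)$ and $\M(B)=\M^p(\partial T)$. Fix a closed ball $D\supset K$ and an integer $j\geq1$. Since $\Fl^p_K(\partial T-B)=0$, we can write
\[
\partial T-B=R+\partial S+p(A+\partial W),\qquad \M(R)+\M(S)<1/j,
\]
with $R,A\in\Rc_{0,K}$ and $S,W\in\Rc_{1,K}$. As $\M(R)<1$, we have $R=0$. By Theorem \ref{t:dense} there is $L\in\I_{1,D}$ with $p\,\M(W-L)<1/j$. Then $U_j:=T-S-p(W-L)$ satisfies
\[
\M(T-U_j)<2/j,\qquad \partial U_j=B+p(A+\partial L).
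\]
In particular $U_j\in\I_{1,D}$. Let $J_j=U_j-pV_j$ be given by Lemma \ref{l:round}. Each integer $\partial J_j(z)$ is congruent to $B(z)$ and lies in $(-p,p)$, so it vanishes when $B(z)=0$. Hence $\M(\partial J_j)\leq(p-1)\M(B)$.

By Theorem \ref{t:compact}, a subsequence of $(J_j)$ converges in $\Fl_D$ to some $I\in\I_{1,D}$. Lower semicontinuity gives \eqref{e:main}, and also
\[
\|I\|(\R^n\setminus K)\leq(p-1)\liminf_{j}\|U_j\|(\R^n\setminus K)=0,
\]
so that $I\in\I_{1,K}$. Finally, along the subsequence,
\[
\Fl^p_D(T-I)\leq\M(T-U_j)+\Fl_D(J_j-I)\longrightarrow0.
\]
By \eqref{e:div} we conclude that $T-I\in p\,\Rc_{1,K}$, and so $I=T\modp$ in $\F_{1,K}$.
\end{proof}

Combining Proposition \ref{p:link} with Theorem \ref{t:main}, and with White's result for $m=n$, we recover the closedness results of \cite{MS18}.

\begin{corollary}\label{c:closed}
For every compact $K\subset\R^n$, the subgroup $p\,\F_{m,K}$ is closed in $\F_{m,K}$ when $m=0$ and when $m=n-1$.
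\end{corollary}

\subsection{Concluding remarks.}
The constant $2-2/p$ in Theorem \ref{t:main} cannot be lowered when $n\geq2$. Let $K$ be the union of $p$ smooth embedded arcs of length $\ell$ from a point $a$ to a point $b\neq a$, disjoint except at their ends, and let $T$ be their sum. Then $\M^p(T)=p\ell$ and $\M^p(\partial T)=0$. A representative $I\in\I_{1,K}$ with $\partial I=0$ has constant multiplicities $c_i\equiv1\pmod p$ on the arcs, and $\sum_i c_i=0$. Some $c_i$ is negative, hence at most $1-p$, and therefore
\[
\M(I)=\ell\sum_i|c_i|=2\ell\sum_{c_i<0}|c_i|\geq2(p-1)\ell=\Big(2-\frac2p\Big)\M^p(T).
\]

Our proof shares with \cite{MS18} the compactness theorem and formula \eqref{e:pmass}. It does without Federer's strong approximation theorem modulo $p$ \cite[(4.2.20)$^\nu$]{Fed69}, the polyhedral approximation theorem derived from it \cite[Theorem 3.4]{MS18}, and the selection and iterated reversal of directed paths \cite[Lemma 4.6 and proof of Theorem 4.5]{MS18}. Their place is taken by the classical Theorem \ref{t:decomp} and by Lemma \ref{l:round}. The dimension enters at two points: an integer rectifiable $0$-current of small mass vanishes, and the boundary operator on the arcs $\Gamma_i$ is the incidence matrix of a finite graph.

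\end{document}
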